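\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ex}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\Kap}{\operatorname{Kap}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Kapranov's Exponential Map, Rationality, and Affine Space}
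\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An anchored vector bundle on a complex manifold has a Kapranov sh Leibniz algebra, which is trivial exactly when a twisted Atiyah class vanishes. We prove that for a positive bundle on a projective manifold this vanishing forces Kapranov's formal exponential map to be a rational map. It follows that a variety is rational if and only if some birational model carries a positive Lie algebroid of full rank in its tangent sheaf, with simply connected open leaf and trivial Kapranov algebra. We also uniformize slope rationally connected log smooth pairs that carry a logarithmic affine or projective connection. In particular, $\Aff^n$ is the only smooth affine variety with a compactification whose logarithmic tangent bundle is positive and has vanishing logarithmic Atiyah class. No flatness is assumed.

\emph{MSC class}: 14E08, 14R10, 32M25, 53C07, 16E45.
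\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Atiyah class~\cite{Atiyah} measures whether a holomorphic vector bundle has a holomorphic connection. Kapranov~\cite{Kap} showed that the Atiyah class of $T_X$ is the binary bracket of an $L_\infty$ algebra. The brackets of this algebra record the failure of a formal exponential map from $T_X$ to $X\times X$ to be holomorphic. The construction was extended to Lie pairs by Chen, Sti\'enon and Xu~\cite{CSX} and by Laurent-Gengoux, Sti\'enon and Xu~\cite{LSX}. Chen, Liu and Xiang~\cite{CLX} found that a derivation with values in a dg module already suffices to produce an sh Leibniz algebra.

The geometric case of their construction is a holomorphic vector bundle $E$ on $X$ with an \emph{anchor} $\rho\colon E\to T_X$. It has a twisted Atiyah class $\At(E,\rho)$ and a Kapranov algebra $\Kap(E,\rho)$, and the algebra is trivial exactly when the class vanishes. The known linearization theorems interpret such a vanishing on a formal neighborhood of the zero section (see~\cite{LSX,BSSX}). One would like to know what it says about $X$ itself.

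We answer this question when $E$ is \emph{positive} (Definition~\ref{Def:positive}). On a projective manifold this holds if $E$ has positive minimal slope for some movable curve class, for instance if $E$ is ample on a covering family of curves. An open subset is called \emph{big} if its complement has codimension at least two. We allow $X$ to be \emph{almost projective}, that is, a smooth big open subset of a normal complex projective variety.

When $\At(E,\rho)=0$, there is a holomorphic connection on $E$ along $\rho$. Its geodesics define a holomorphic map $\exp$ from a neighborhood of the zero section of $E$ to $X$. Although $\exp$ solves a nonlinear differential equation, it turns out to be algebraic.

\begin{Thm}\label{Thm:exp}
Let $(E,\rho)$ be a positive anchored bundle on an almost projective manifold $X$ with $\At(E,\rho)=0$. Then the exponential map of every holomorphic $\rho$-connection extends to a rational map $E\dashrightarrow X$. For every $x\in X$, the smallest closed subvariety through $x$ to which $\rho(E)$ is tangent is unirational. In particular, if $\rho(E)$ is bracket generating at one point, then $X$ is unirational.
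\end{Thm}

Now suppose that $\rho$ embeds $E$ as an involutive subsheaf of $T_X$, not necessarily saturated. We then speak of a \emph{Lie algebroid $E\subset T_X$}. By theorems of Bogomolov--McQuillan~\cite{BM} and Campana--P\u{a}un~\cite{CP}, the general leaf of a foliation of positive minimal slope is algebraic and has rationally connected closure. A trivial Kapranov algebra gives a much stronger conclusion.

\begin{Thm}\label{Thm:leaves}
Let $E\subset T_X$ be a positive Lie algebroid of rank $r$ on an almost projective manifold, with $\At(E,\rho)=0$. Then every leaf of dimension $r$ is algebraic and has a finite \'etale Galois cover which is a rational variety. For the leaf through a general point, this cover is the universal cover.
\end{Thm}

\begin{Cor}\label{Cor:rational}
A complex variety is rational if and only if it is birational to an almost projective manifold $X$ with a positive Lie algebroid $E\subset T_X$ of rank $\dim X$, whose open leaf is simply connected and whose Kapranov algebra is trivial.
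\end{Cor}

If the condition on the Kapranov algebra is deleted, the same statement characterizes rational connectedness (Remark~\ref{Rem:RC}). In this sense Atiyah classes account for the whole difference between the two notions. The finite cover in Theorem~\ref{Thm:leaves} is unavoidable, because of the counterexamples to Noether's problem (Example~\ref{Ex:Noether}).

Our main application concerns \emph{log smooth pairs} $(X,D)$, where $X$ is a projective manifold and $D$ is a reduced simple normal crossing divisor. Here $E=T_X(-\log D)$, and $\At(E,\rho)$ is the obstruction to a logarithmic connection on $E$. In this case we determine the universal cover of the open leaf up to isomorphism.

\begin{Thm}\label{Thm:log}
Let $(X,D)$ be a log smooth pair of dimension $n$ such that $T_X(-\log D)$ has positive minimal slope for some movable curve class. Put $U=X\setminus D$.
\begin{enumerate}
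\item If $T_X(-\log D)$ has a logarithmic connection, then $\pi_1(U)$ is finite and the universal cover of $U$ is a big open subset of $\Aff^n$.
\item If $n\geq2$ and $(X,D)$ has a logarithmic projective connection, then $\pi_1(U)$ is finite and the universal cover of $U$ is a big open subset of $\Aff^n$ or of $\PP^n$.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{Cor:affine}
A smooth affine variety is isomorphic to affine space if and only if it is of the form $X\setminus D$, where $(X,D)$ is log smooth and $T_X(-\log D)$ is positive and has vanishing logarithmic Atiyah class.
\end{Cor}

The slope hypothesis in Theorem~\ref{Thm:log} is Campana's logarithmic form of rational connectedness~\cite{Campana}. For $D=0$, part (2) recovers the known fact that $\PP^n$ is the only rationally connected manifold with a holomorphic projective connection (see~\cite{Ye,BiswasMcKay}). Logarithmic Cartan geometries were introduced in~\cite{BDM}. Pairs whose logarithmic tangent bundle is trivial or projectively flat are treated in~\cite{Winkelmann,Druel}.

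In the compact case one shows that the curvature vanishes along rational curves and then uses the developing map. This method is not available here, since the connections in Theorem~\ref{Thm:log} can have nonzero curvature (Example~\ref{Ex:nonflat}). We work with the exponential map instead, in three steps.
\begin{itemize}
\item A count of sections shows that every holomorphic map from a neighborhood of the zero section of a positive bundle to projective space is rational, provided that it is algebraic on the zero section. This method is classical; see Hartshorne~\cite{Hartshorne}, Bost~\cite{Bost}, and~\cite{BM,CP}.
\item We apply this to $\exp$, and also to the division map of the local groupoid of $E$. Rationality of the division map forces $\exp$ to be generically Galois on a general fibre.
\item For a log smooth pair, a path lifting argument along affine lines shows that $\exp$ omits no divisor of the universal cover.
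\end{itemize}

Section~\ref{Sec:positive} recalls twisted Atiyah classes and proves the algebraization statement. Section~\ref{Sec:exp} studies the exponential map and proves the results above. Section~\ref{Sec:open} discusses their limits and some open questions.

\section{Twisted Atiyah classes and positive bundles}\label{Sec:positive}

Varieties are irreducible and defined over $\C$. Throughout, $X$ is a smooth big open subset of a normal projective variety $\overline X$ of dimension $n$, and $H$ is a very ample line bundle on $\overline X$. Vector bundles and anchors are algebraic. We use the same letter for a vector bundle and its total space, write $p$ for the projection, and identify $X$ with the zero section.

\subsection{Anchored bundles and their Kapranov algebras}
Let $(E,\rho)$ be an anchored bundle of rank $r\geq1$, and let $\A=\Omega_X^{0,\bullet}$ be the Dolbeault algebra. Then
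\[
\delta=\rho^\vee\circ\partial\colon\A\to\Omega_X^{0,\bullet}(E^\vee)
\]
is a dg derivation in the sense of~\cite{CLX}. We denote by
\[
\At(E,\rho)\in H^1(X^{\mathrm{an}},E^\vee\otimes\End E)
\]
the $\delta$-twisted Atiyah class of $E$. It is the image of the usual Atiyah class under $\rho^\vee$.

A $\delta$-connection $\nabla$ makes $\Omega^{0,\bullet}_X(E)$ into a Leibniz$_\infty[1]$ $\A$-algebra $\Kap(E,\rho)$. Its brackets are $\mathcal R_1=\bar\partial$, the twisted Atiyah cocycle $\mathcal R_2$, and $\mathcal R_{k+1}=\nabla\mathcal R_k$ for $k\geq2$. Up to $\A$-linear isomorphism it does not depend on $\nabla$~\cite[Section 3.2]{CLX}. We call it \emph{trivial} if it is $\A$-linearly isomorphic to an algebra whose brackets of arity at least two vanish.

A \emph{holomorphic $\rho$-connection} on $E$ is an operation $\nabla_ee'$ on local holomorphic sections, $\OO_X$-linear in $e$ and additive in $e'$, such that
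\[
\nabla_e(fe')=(\rho(e)f)\,e'+f\,\nabla_ee'.
\]

\begin{lem}\label{lem:trivial}
The following are equivalent:
\begin{enumerate}
\item $\At(E,\rho)=0$;
\item $E$ has a holomorphic $\rho$-connection;
\item $\Kap(E,\rho)$ is trivial.
\end{enumerate}
\end{lem}
\begin{proof}
By~\cite[Section 2.2]{CLX}, the class vanishes if and only if some $\delta$-connection commutes with $\bar\partial$. This means that its coefficients in holomorphic frames are holomorphic, so (1) and (2) are equivalent. For such a connection $\mathcal R_k=0$ for all $k\geq2$, which gives (3).

Conversely, let $\{f_k\}$ be an isomorphism as in (3). The morphism identity in arity two says that $f_1\circ\mathcal R_2$ is, up to sign, the coboundary of the $\A$-bilinear map $f_2$. Since $f_1$ is an isomorphism of dg modules, $\mathcal R_2$ is exact.
\end{proof}

\subsection{Positivity}
\begin{Def}\label{Def:positive}
A vector bundle $E$ on $X$ is \emph{positive} if there is a constant $c>0$ such that
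\[
H^0\bigl(X,(E^\vee)^{\otimes k}\otimes H^m\bigr)=0\qquad\text{for all } m\geq0 \text{ and } k>cm .
\]
\end{Def}
The same vanishing then holds for the symmetric powers $S^kE^\vee$. If $E$ is positive, so is $E\oplus E$.

Suppose for the moment that $X$ is projective and $\alpha$ is a movable curve class. We write $\mu^{\min}_\alpha(E)$ for the least $\alpha$-slope of a nonzero torsion-free quotient of $E$, and $\mu^{\max}_\alpha(E)$ for the greatest slope of a nonzero subsheaf. Both are attained, and $\mu_\alpha^{\max}$ is additive on tensor products of vector bundles~\cite{GKP}.

\begin{lem}\label{lem:slope}
Let $X$ be projective.
\begin{enumerate}
\item If $\mu^{\min}_\alpha(E)>0$, then $E$ is positive.
\item If $E$ is ample on the general member of a family of complete curves covering $X$, and $\alpha$ is the class of these curves, then $\mu_\alpha^{\min}(E)>0$.
\end{enumerate}
\end{lem}
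\begin{proof}
We have $\mu_\alpha^{\max}((E^\vee)^{\otimes k})=-k\mu_\alpha^{\min}(E)$. So for any line bundle $M$,
\begin{equation}\label{Eq:slope}
H^0\bigl(X,(E^\vee)^{\otimes k}\otimes M\bigr)\neq0\quad\Longrightarrow\quad k\,\mu^{\min}_\alpha(E)\leq M\cdot\alpha .
\end{equation}
This proves (1). For (2), let $Q$ be a torsion-free quotient of $E$ of rank $s>0$. The map $\wedge^sE\to\det Q$ is nonzero on a general curve of the family, and $\wedge^sE$ is ample there. Hence $\det Q\cdot\alpha>0$.
\end{proof}

\begin{Ex}\label{Ex:Pn}
Let $X=\PP^n$, let $H_\infty$ be the hyperplane at infinity, and let $x_1,\dots,x_n$ be affine coordinates. Then
\[
E=T_X(-\log H_\infty)=\bigoplus_i\OO(H_\infty)\,\partial_{x_i}\cong\OO(1)^{\oplus n}
\]
is a positive Lie algebroid with open leaf $\Aff^n$. Declaring the $\partial_{x_i}$ parallel defines a logarithmic connection on $E$, that is, a holomorphic $\rho$-connection.
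\end{Ex}

\subsection{Neighborhoods of the zero section}
In this subsection $E$ is any positive bundle of rank $r$.

\begin{lem}\label{lem:count}
Every holomorphic section of $S^kE^\vee\otimes H^m$ over $X$ is algebraic. There is a constant $C$ such that
\[
\sum_{k\geq0}h^0(X,S^kE^\vee\otimes H^m)\leq C\,m^{n+r}\qquad\text{for all }m\geq1 .
\]
\end{lem}
\begin{proof}
For some $a\geq 1$, the bundle $E\otimes H^a$ has $r$ sections which form a basis at one point. They give a generically bijective map $E^\vee\to(H^a)^{\oplus r}$. Thus $S^kE^\vee\otimes H^m$ embeds, generically bijectively, in a sum of $\binom{k+r-1}{k}$ copies of $H^{ak+m}$.

Holomorphic sections of $H^j$ over $X$ extend to the normal space $\overline X$, and so are algebraic. Therefore a holomorphic section of $S^kE^\vee\otimes H^m$ is rational, and hence regular. The estimate follows because $h^0(\overline X,H^j)=O(j^n)$ and only the terms with $k\leq cm$ are nonzero.
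\end{proof}

\begin{lem}\label{lem:divisor}
Every prime divisor in the total space of $E$ meets the zero section.
\end{lem}
\begin{proof}
The divisor is cut out by a section $s$ of $p^*M$ for some line bundle $M$ on $X$. Write $s=\sum_k s_k$ with $s_k\in H^0(X,S^kE^\vee\otimes M)$. If the divisor misses $X$, then $s_0$ trivializes $M$. By positivity $s_k=0$ for $k>0$. So $s$ vanishes nowhere, a contradiction.
\end{proof}

\begin{prop}\label{prop:algebraic}
Let $W\subset E$ be a connected neighborhood of $X$ in the Euclidean topology. Let $f\colon W\to\PP^N$ be a holomorphic map whose restriction to $X$ is algebraic. Then $f$ is the restriction of a rational map $E\dashrightarrow\PP^N$ which is regular at every point of $W$.
\end{prop}
\begin{proof}
Put $M=f^*\OO(1)$ and write $f=[s_0:\dots:s_N]$, where we may assume $s_0\not\equiv0$. We show that each meromorphic function $\varphi=s_i/s_0$ is rational.

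The line bundle $p^*H$ is ample on $E$. So for some $e\geq1$ there are algebraic sections $t_0,\dots,t_{n+r}$ of $p^*H^e$ whose ratios $t_j/t_0$, $j\geq1$, form a transcendence basis of $\C(E)$. Choose also an injection of sheaves $M|_X\to H^b$ with $b\geq0$.

Filter the holomorphic sections of $(M\otimes p^*H^e)^m$ on $W$ by their order of vanishing along $X$. The filtration is separated because $W$ is connected. Its $k$-th graded piece embeds in $H^0(X,S^kE^\vee\otimes H^{(b+e)m})$. By Lemma~\ref{lem:count},
\[
\dim H^0\bigl(W,(M\otimes p^*H^e)^m\bigr)=O(m^{n+r}).
\]
This space contains the monomials $s_0^{m-j}s_i^j\,t^I$ with $0\leq j\leq m$ and $|I|=m$. There are $(m+1)\binom{m+n+r}{n+r}$ of them, so they are linearly dependent for large $m$. Since the $t^I$ are linearly independent, we obtain an equation
\[
a_d\varphi^d+\dots+a_1\varphi+a_0=0,\qquad d\geq1,\quad a_d\neq0,
\]
whose coefficients are algebraic sections of $p^*H^{em}$.

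The meromorphic section $a_d\varphi$ satisfies a monic equation with holomorphic coefficients, so it is holomorphic on $W$. Its $k$-th Taylor coefficient along the fibres of $p$ is a holomorphic section of $S^kE^\vee\otimes H^{em}$. These coefficients are algebraic by Lemma~\ref{lem:count}, and they vanish for $k>cem$. Hence $a_d\varphi$ is algebraic and $\varphi$ is rational. Finally, a rational map on a smooth variety is regular wherever it is holomorphic.
\end{proof}

\section{The exponential map}\label{Sec:exp}

\subsection{Rationality of the exponential map}
Let $\nabla$ be a holomorphic $\rho$-connection on $E$. In a local frame $e_1,\dots,e_r$ with fibre coordinates $a^1,\dots,a^r$, write $\nabla_{e_i}e_j=\sum_k\Gamma_{ij}^ke_k$. The \emph{geodesic spray}
\[
\xi=\sum_i a^i\rho(e_i)-\sum_{i,j,k}\Gamma^k_{ij}\,a^ia^j\frac{\partial}{\partial a^k}
\]
does not depend on the frame. It is a holomorphic vector field on $E$ with $dp(\xi_a)=\rho(a)$.

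Since $\xi$ vanishes on the zero section, its flow $\phi_t$ is defined for $|t|\leq1$ on a connected neighborhood $W$ of $X$. We set
\[
\exp=p\circ\phi_1\colon W\to X,
\]
and write $\exp_x$ for the restriction to the fibre over $x$. The spray is homogeneous, so $\exp(ta)=p(\phi_t(a))$. In particular
\begin{equation}\label{Eq:dexp}
\exp_x(0)=x,\qquad d(\exp_x)_0=\rho_x .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm:exp}]
A holomorphic $\rho$-connection exists by Lemma~\ref{lem:trivial}. By Proposition~\ref{prop:algebraic}, its exponential map is rational and is regular along the zero section.

Fix $x\in X$. Put $Y_0=\{x\}$, and let $Y_{j+1}$ be the closure in $X$ of the image of $\exp\colon E|_{Y_j}\dashrightarrow X$. Then $Y_{j+1}$ contains $Y_j$, and by induction each $Y_j$ is irreducible and unirational. The sequence becomes constant, say equal to $Y$. By~\eqref{Eq:dexp}, $\rho(E)$ is tangent to $Y$.

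If $\rho(E)$ is tangent to another closed subvariety $Y'$ through $x$, then $\xi$ is tangent to $E|_{Y'}$. So $\exp$ maps $E|_{Y'}$ into $Y'$, and $Y'$ contains every $Y_j$. Thus $Y$ is the smallest such subvariety. Iterated brackets of sections of $\rho(E)$ are also tangent to $Y$. If they span $T_xX$, their flows carry $x$ over an open set, and so $Y=X$.
\end{proof}

\subsection{Lie algebroids}
Now let $E\subset T_X$ be a positive Lie algebroid of rank $r$ with a holomorphic $\rho$-connection. Let $U\subset X$ be the dense open set where $\rho_x$ is injective. On $U$ we have a regular foliation, whose leaves are the $r$-dimensional leaves of $E$.

The next two lemmas are parts of the construction of a local groupoid from a spray; compare~\cite{CF,CMS}. We include proofs, because it is essential that the maps be holomorphic over all of $X$ and not only over $U$.

\begin{lem}\label{lem:J}
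After shrinking $W$, there is a holomorphic isomorphism $J\colon p^*E\to\exp^*E$ on $W$, equal to the identity on $X$, such that
\[
d(\exp_x)_u=\rho_{\exp(u)}\circ J_u\qquad\text{for all } u\in W,\ x=p(u).
\]
Moreover, $\exp$ maps $W\cap p^{-1}(U)$ into $U$.
\end{lem}
\begin{proof}
Let $\mathcal E$ be the sheaf of holomorphic vector fields $v$ on the total space of $E$ such that $dp(v)$ lies in the subsheaf $\rho(p^*E)\subset p^*T_X$. There is a unique map $q\colon\mathcal E\to p^*E$ with $\rho\circ q=dp$. Its kernel is the vertical tangent sheaf, which we identify with $p^*E$.

Locally $\mathcal E$ is freely generated by the fields $\rho(e_i)$ and $\partial/\partial a^k$. So it is involutive, and it contains $\xi$. The pullbacks of these generators under $\phi_t$ therefore satisfy a linear differential equation in $t$ with holomorphic coefficients. Hence $\phi_t$ preserves $\mathcal E$.

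Let $J$ be the restriction of $q\circ d\phi_1$ to vertical vector fields. It satisfies the required identity. On the zero section, \eqref{Eq:dexp} gives $\rho J=\rho$, so $J=\id$ there and $J$ is invertible nearby. Finally, $p^{-1}(U)$ is the locus where $\mathcal E$ is a subbundle of the tangent bundle, so the flow preserves it.
\end{proof}

\begin{lem}\label{lem:tau}
There is a rational map $\tau\colon E\oplus E\dashrightarrow E$, regular along the zero section, such that
\begin{equation}\label{Eq:tau}
p(\tau(u,v))=\exp(u),\qquad \exp(\tau(u,v))=\exp(v),\qquad \tau(u,u)=0_{\exp(u)} .
\end{equation}
\end{lem}
\begin{proof}
Let $Q=\{(u,a)\in W\times E:\exp(u)=p(a)\}$ be the total space of $\exp^*E$. Regard $J_u^{-1}a$ as a vertical tangent vector at $u$, and set
\[
\eta_{(u,a)}=(J_u^{-1}a,\ \xi_a).
\]
Both components project to $\rho(a)$, the first under $d\exp$ and the second under $dp$. So $\eta$ is a holomorphic vector field on $Q$.

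It vanishes where $a=0$, so its time-one flow is defined near that locus. Write this flow as $(u,a)\mapsto(m(u,a),\phi_1(a))$. Then $m(u,a)$ lies in the same fibre as $u$, and
\[
\exp(m(u,a))=\exp(a),\qquad m(u,0)=u .
\]
By homogeneity, $m(u,ta)$ is the first component of the time-$t$ flow. So the derivative of $m(u,\cdot)$ at $a=0$ is $J_u^{-1}$.

It follows that $(u,a)\mapsto(u,m(u,a))$ is a biholomorphism from a neighborhood of $X$ in $Q$ onto a neighborhood of $X$ in $E\oplus E$. Let $\tau$ be the second component of its inverse. It satisfies~\eqref{Eq:tau}, and it restricts to the identity on $X$. Since $E\oplus E$ is positive and the total space of $E$ is quasi-projective, Proposition~\ref{prop:algebraic} shows that $\tau$ is rational.
\end{proof}

Let $G\subset p^{-1}(U)$ be the Zariski open set of points at which $\exp$ is regular, takes a value in $U$, and has injective differential along the fibre of $p$. By Lemma~\ref{lem:J}, $G$ contains $W\cap p^{-1}(U)$. We put $G_x=G\cap E_x$.

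\begin{lem}\label{lem:big}
The set $G$ is big in $p^{-1}(U)$. In particular, $G_x$ is big in $E_x$ for general $x\in U$.
\end{lem}
\begin{proof}
Let $Z$ be a prime divisor in $p^{-1}(U)$. By Lemma~\ref{lem:divisor}, its closure in $E$ meets the open set $W$. Since $Z$ is dense in its closure for the Euclidean topology, $Z$ meets $W\cap p^{-1}(U)\subset G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:leaves}]
\emph{The leaves are algebraic.} Let $x\in U$. The immersion $\exp_x\colon G_x\to U$ is tangent to the foliation near $0$ by Lemma~\ref{lem:J}, and hence everywhere. The Zariski closure $L\subset U$ of its image is thus an invariant subvariety of dimension $r$. The singular locus of $L$ is also a union of leaves, so it is empty. Therefore $L$ is the leaf through $x$.

\emph{The exponential map is Galois.} Fix a leaf $L\subset U$, and put $G_L=G\cap p^{-1}(L)$. The morphism
\[
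\Phi=(p,\exp)\colon G_L\to L\times L
\]
is \'etale. Let $d$ be its degree. Let $V\subset G_L$ be the open set of $u$ such that $\tau$ is regular at $(u,u)$. It contains the zero section, so it is dense. We can therefore choose a dense open set $O\subset L\times L$ such that, for each $(x,y)\in O$:
\begin{itemize}
\item $\Phi^{-1}(x,y)$ consists of $d$ points, all in $V$;
\item $\exp_x\colon G_x\to L$ and $\exp_y\colon G_y\to L$ both have degree $d$.
\end{itemize}

Let $(x,y)\in O$ and $u\in\Phi^{-1}(x,y)$. By~\eqref{Eq:tau}, the map $\tau_u=\tau(u,\cdot)\colon E_x\dashrightarrow E_y$ is regular at $u$ and satisfies
\[
\tau_u(u)=0,\qquad \exp_y\circ\,\tau_u=\exp_x .
\]
So $\tau_u$ is \'etale at $u$. Comparing degrees shows that it is birational. Hence it is an isomorphism between Zariski neighborhoods of $u$ and $0$.

For each $u'\in\Phi^{-1}(x,y)$, the birational automorphism $\tau_{u'}^{-1}\tau_u$ of $E_x$ preserves $\exp_x$ and sends $u$ to $u'$. This gives $d$ distinct automorphisms of the degree $d$ extension $\C(E_x)/\C(L)$, which is therefore Galois.

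\emph{The cover is unramified.} Fix $x$ such that $O_x=\{y:(x,y)\in O\}$ is nonempty. Let $\wt L$ be the normalization of $L$ in $\C(E_x)$. It is a rational variety, finite and Galois over $L$. For $y\in O_x$, the maps $\tau_u$ identify $\C(E_y)$ with $\C(\wt L)$ over $\C(L)$. By Zariski's main theorem, $\exp_y\colon G_y\to L$ factors through an open immersion $G_y\to\wt L$.

Let $z\in L$ be arbitrary. The image of $\Phi$ is open and contains $(z,z)$. So the set of $y$ with $z\in\exp_y(G_y)$ is open and nonempty, and it meets $O_x$. Thus $\wt L\to L$ is \'etale at some point over $z$. The Galois group is transitive on fibres, so $\wt L\to L$ is \'etale everywhere.

Finally, suppose that $L$ passes through a general point of $U$. By Lemma~\ref{lem:big} we may choose $y\in O_x$ such that $G_y$ is big in $E_y\cong\Aff^r$. Then $G_y$ is simply connected. Since it is Zariski open in the smooth variety $\wt L$, the latter is simply connected too.
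\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:rational}]
If $E$ has rank $\dim X$, then $U$ is a single leaf. If it is simply connected, Lemma~\ref{lem:trivial} and Theorem~\ref{Thm:leaves} show that it is rational. The converse is Example~\ref{Ex:Pn}.
\end{proof}

\begin{Rem}\label{Rem:RC}
A projective manifold is rationally connected if and only if its tangent bundle is positive in our sense~\cite{CDP}, and it is then simply connected. So on such a manifold $E=T_X$ satisfies every condition of Corollary~\ref{Cor:rational} except the last. Conversely, if $E\subset T_X$ is positive and of full rank, then $\Omega^1_X\subset E^\vee$. Restricting sections to $X$ shows that a resolution of $\overline X$ which is an isomorphism over $X$ has positive tangent bundle. It is therefore rationally connected.
\end{Rem}

\begin{Ex}\label{Ex:Noether}
Let $V_0$ be a faithful representation of a finite group $\Gamma$, and put $V=V_0\oplus V_0\oplus\C$. Then $\Gamma$ acts freely on a big open subset $P$ of $\PP(V\oplus\C)$, and $X=P/\Gamma$ is almost projective. The Lie algebroid and the connection of Example~\ref{Ex:Pn} descend to $X$. The descended bundle is positive, as one sees by pulling sections back to $P$. But $X$ is birational to $V/\Gamma$, which for suitable $\Gamma$ is not even stably rational~\cite{Saltman}.
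\end{Ex}

\subsection{Applications to log smooth pairs}
Let $(X,D)$ be a log smooth pair of dimension $n$. The Lie algebroid $E=T_X(-\log D)$ has open leaf $U=X\setminus D$, and its holomorphic $\rho$-connections are the logarithmic connections on $E$.

\subsubsection{Affine connections}
In view of Lemma~\ref{lem:slope} and Example~\ref{Ex:Pn}, the following proposition proves Theorem~\ref{Thm:log}(1) and Corollary~\ref{Cor:affine}.

\begin{prop}\label{prop:affine}
Suppose that $E=T_X(-\log D)$ is positive and has a logarithmic connection. Then the universal cover $\wt U\to U$ is finite, and $\wt U$ is isomorphic to a big open subset of $\Aff^n$. If $U$ is affine, then $\exp_y\colon E_y\to U$ is an isomorphism for general $y\in U$.
\end{prop}
\begin{proof}
By the proof of Theorem~\ref{Thm:leaves}, $\wt U\to U$ is finite, of the same degree as $\exp_y$ for general $y$. For $y\in\wt U$ we write $E_y$ and $G_y$ for the fibres over the image of $y$ in $U$.

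The variety $\wt G=\wt U\times_UG$ is big in a vector bundle over $\wt U$, so it is simply connected. Hence $(p,\exp)$ lifts to a morphism
\[
\wt\Phi\colon\wt G\to\wt U\times\wt U
\]
which sends the zero section to the diagonal. It is \'etale of degree one, so it is an open immersion. Let $\Theta$ be the complement of its image. We will show that $\Theta$ contains no divisor.

\emph{Step 1: nearby points do not form a pair in $\Theta$.} Choose a Hermitian metric on $E$ over $X$. It gives Hermitian metrics on $U$ and on $\wt U$. Since $X$ is compact, there is $\epsilon>0$ such that $W$ contains all $u$ with $|u|\leq\epsilon$, and $|J_u^{-1}|\leq2$ for these $u$.

Consider a path in $\wt U$ from $y$ to $z$ of length less than $\epsilon/2$. Lift it through the \'etale map $G_y\to\wt U$, starting at $0$. By Lemma~\ref{lem:J}, the lift has at most twice the speed of the path while it remains in the closed $\epsilon$-ball of $E_y$. So it cannot leave this ball, which is a compact subset of $G_y$, and the whole path lifts. Thus $(y,z)\notin\Theta$.

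\emph{Step 2: any two points $y,z\in\wt U$ lie on an affine line.} The sets $\{x:(x,y)\notin\Theta\}$ and $\{x:(x,z)\notin\Theta\}$ are open and nonempty. Choose $x$ in both of them such that $G_x$ is big in $E_x$. Then $y$ and $z$ are the images of points $u,v\in G_x$. For general $w\in E_x$, the curve
\[
t\mapsto(1-t)u+tv+t(1-t)w
\]
avoids $E_x\setminus G_x$, because the exceptional $w$ form a set of dimension at most $1+(n-2)$. We obtain a morphism $\gamma\colon\Aff^1\to\wt U$ with $\gamma(0)=y$ and $\gamma(1)=z$.

\emph{Step 3: $\Theta$ contains no divisor.} Suppose that $\Theta$ contains a prime divisor $\Theta_1$. Pick $(y,z)\in\Theta_1$ and take $\gamma$ as in Step 2. Then $\Sigma=(\gamma\times\gamma)^{-1}(\Theta_1)$ is a nonempty curve in $\Aff^2$ which misses the diagonal. By B\'ezout's theorem, its closure in $\PP^2$ passes through the point at infinity of the diagonal. So there are points $(s_j,t_j)\in\Sigma$ with
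\[
|s_j|\to\infty,\qquad t_j/s_j\to1 .
\]
The map $\Aff^1\to U$ induced by $\gamma$ extends to $\PP^1\to X$. Local logarithmic $1$-forms pull back to forms with at most a simple pole at $\infty$. This means that $|\gamma'(t)|\leq C/|t|$ for large $|t|$. Therefore the image under $\gamma$ of the segment from $s_j$ to $t_j$ has length tending to zero. By Step 1, $(\gamma(s_j),\gamma(t_j))\notin\Theta$ for large $j$, a contradiction.

\emph{Step 4: conclusion.} By Step 3 and Lemma~\ref{lem:big}, for general $y$ the set $G_y$ is big both in $E_y\cong\Aff^n$ and in $\wt U$. The inclusion $G_y\subset E_y$ thus extends to a birational morphism $g\colon\wt U\to E_y$. Its Jacobian vanishes on no divisor, so $g$ is \'etale. Hence $g$ is an open immersion with big image.

If $U$ is affine, so is $\wt U$, and then $g$ is an isomorphism. The Euler characteristic gives $1=\chi(\wt U)=|\pi_1(U)|\,\chi(U)$. So $\wt U=U$ and $\exp_y=g^{-1}$.
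\end{proof}

Even for flat connections, Proposition~\ref{prop:affine} gives a criterion for an \'etale map to be invertible.

\begin{Cor}
Let $F\colon\Aff^n\to\Aff^n$ be a polynomial map with nowhere vanishing Jacobian, and let $\nabla^F$ be the pullback of the standard connection. Then $F$ is an automorphism if and only if $\nabla^F$ extends to a logarithmic connection on $T_X(-\log D)$ for some log smooth compactification $(X,D)$ of the source.
\end{Cor}
\begin{proof}
If $F$ is an automorphism, transport Example~\ref{Ex:Pn} by $F$. Conversely, let $(X,D)$ be any log smooth compactification of $\Aff^n$. The birational map $\PP^n\dashrightarrow X$ is a morphism of pairs near a general line $\ell$. This gives a generically bijective map from $T_{\PP^n}(-\log H_\infty)|_\ell=\OO(1)^{\oplus n}$ to the pullback of $T_X(-\log D)$. So that pullback is ample, and $T_X(-\log D)$ is positive by Lemma~\ref{lem:slope}.

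If $\nabla^F$ is logarithmic, then $\exp_y$ is an isomorphism for general $y$. Since $F(\exp_y(v))=F(y)+dF_y(v)$, so is $F$.
\end{proof}

\begin{Ex}\label{Ex:nonflat}
Let $X=\PP(\OO\oplus\OO(3))$ be the compactified total space of $\OO(3)$ over $\PP^2$. Let $D=D_1+D_2$, where $D_1$ is the preimage of the line at infinity and $D_2$ is the section at infinity. Then $U=\Aff^3$, with base coordinates $x,y$ and fibre coordinate $z$, and
\[
T_X(-\log D)=\OO(D_1)\,\partial_x\oplus\OO(D_1)\,\partial_y\oplus\OO(3D_1+D_2)\,\partial_z .
\]
This bundle is positive by the preceding proof. The standard connection and the tensor $x\,dy\otimes dy\otimes\partial_z$ are both logarithmic, so their sum is a logarithmic connection. Its curvature is nonzero, since $R(\partial_x,\partial_y)\partial_y=\partial_z$. Its exponential map is the polynomial isomorphism
\[
\exp_{(x,y,z)}(a,b,c)=\Bigl(x+a,\ y+b,\ z+c-\tfrac12xb^2-\tfrac16ab^2\Bigr).
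\]
\end{Ex}

\subsubsection{Projective connections}
Let $n\geq2$. A \emph{logarithmic projective connection} on $(X,D)$ consists of torsion-free logarithmic connections on $T_X(-\log D)$ over the members of an open cover of $X$. On each overlap they are required to differ by a tensor $\theta\otimes\id+\id\otimes\theta$, with $\theta$ a logarithmic $1$-form.

We use the classical cone construction of Thomas~\cite{Thomas} (see also~\cite{BEG}). Let $U'$ be the complement of the zero section in $K_U$. A projective connection on $U$ determines a torsion-free affine connection $\nabla'$ on $U'$. In terms of any local representative $\nabla$, it is given by
\begin{equation}\label{Eq:Thomas}
\nabla'\zeta=\id,\qquad \nabla'_{v^h}w^h=(\nabla_vw)^h+P(v,w)\,\zeta .
\end{equation}
Here $\zeta$ is a fixed nonzero multiple of the Euler field, $v^h$ is the horizontal lift for the connection induced by $\nabla$ on $K_U$, and $P$ is a universal linear combination of the Ricci tensor of $\nabla$ and its transpose.

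\begin{proof}[Proof of Theorem~\ref{Thm:log}(2)]
Put $E=T_X(-\log D)$ and $K=\det E^\vee$. Consider the logarithmic Atiyah sequence of $K$,
\begin{equation}\label{Eq:AtiyahSeq}
0\to\OO_X\to B\to E\to0 .
\end{equation}
Suppose first that it splits, so that $K$ has a logarithmic connection. Adding $\theta\otimes\id+\id\otimes\theta$ to a connection on $E$ changes the induced connection on $\det E$ by $(n+1)\theta$. So locally there is a unique representative of the projective connection which induces the given connection on $K$. These representatives glue, and part (1) applies.

Assume from now on that~\eqref{Eq:AtiyahSeq} does not split. Let $\alpha$ be movable with $\mu_\alpha^{\min}(E)>0$. Adding a small multiple of $H^{n-1}$ to $\alpha$ preserves this inequality and makes $\alpha$ positive on every nonzero effective divisor.

We claim that $\mu^{\min}_\alpha(B)>0$. Let $Q\neq0$ be a torsion-free quotient of $B$, and let $Q_0\subset Q$ be the saturation of the image of $\OO_X$. Then $Q_0$ has degree at least zero. The sheaf $Q/Q_0$ is a torsion-free quotient of $E$, so it is zero or has positive degree. If $Q$ had degree at most zero, then $Q=Q_0$ and $\OO_X\to Q^{\vee\vee}$ would be an isomorphism. This would split~\eqref{Eq:AtiyahSeq}, so the claim holds.

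Let $\pi\colon X'=\PP(\OO_X\oplus K)\to X$, and let $D'$ be the union of $\pi^{-1}(D)$ with the zero section and the section at infinity. Then $X'\setminus D'=U'$ and $T_{X'}(-\log D')=\pi^*B$. For $H'$ very ample on $X'$, the sheaf $\pi_*H'^m$ is a sum of line bundles of $\alpha$-degree $O(m)$. By~\eqref{Eq:slope} and the projection formula, $\pi^*B$ is positive.

The field $\zeta$ and the horizontal lifts of a local frame of $E$ form a local frame of $\pi^*B$. The Ricci tensor of a logarithmic connection is a holomorphic section of $E^\vee\otimes E^\vee$. So~\eqref{Eq:Thomas} shows that $\nabla'$ is logarithmic on $(X',D')$. By Proposition~\ref{prop:affine}, the universal cover $\wt{U'}$ is a big open subset of $\Aff^{n+1}$, with finite deck group $\Gamma$.

After composing with a power map of $\C^*$, the $\C^*$-action on $U'$ lifts to $\wt{U'}$, where it commutes with $\Gamma$. The action, the field $\zeta$ and the connection $\nabla'$ all extend to $\Aff^{n+1}$ by Hartogs' theorem. The action has a fixed point $o$, because $\chi(\Aff^{n+1})\neq0$. Since $\nabla'\zeta=\id$, the linear part of $\zeta$ at $o$ is the identity. So the action has a single weight $w\neq0$ on the cotangent space at $o$, and we may assume $w>0$.

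The graded ring $R=\OO(\Aff^{n+1})$ embeds in its completion at $o$. Hence $R$ is nonnegatively graded and $R_0=\C$. It follows that $R$ is generated by $n+1$ elements of degree $w$. In these coordinates $\C^*$ acts by scalars. Since $\zeta$ has no zero on $\wt{U'}$, we have $o\notin\wt{U'}$.

Therefore $\wt U=\wt{U'}/\C^*$ is a big open subset of $\PP^n$, and $U=\wt U/\Gamma$. The finite map $\wt U\to U$ is \'etale, because $\wt{U'}\to U$ is a submersion. As $\wt U$ is simply connected, it is the universal cover of $U$.
\end{proof}

\section{Open questions and remarks}\label{Sec:open}

Corollary~\ref{Cor:rational} quantifies over all birational models and all Lie algebroids on them. We have not used it to decide the rationality of a variety for which the answer was unknown. The difficulty is that its hypotheses pull in opposite directions. On a projective manifold, replacing $E$ by $E(-A)$ for a sufficiently ample divisor $A$ kills the twisted Atiyah class by Serre vanishing, but it also destroys positivity. It would be useful to know how much slope must be lost in order to kill the class.

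Theorem~\ref{Thm:exp} needs no bracket on $E$, which is the generality of~\cite{CLX}. Does it have a converse? That is, does every unirational variety have a model with a positive, bracket generating anchored bundle whose Kapranov algebra is trivial? A smooth cubic threefold is the first case to test.

In Theorem~\ref{Thm:leaves} the anchor is generically injective. For a positive Lie algebroid with nonzero generic isotropy, one expects the finite cover to be replaced by a principal bundle with rational total space. This would relate Kapranov algebras to stable rationality.

Finally, we have only used the case in which all higher brackets can be removed. When the Atiyah class is nonzero, the exponential map is holomorphic along the fibres but not along the base. We do not know whether a weaker condition on $\Kap(E,\rho)$, such as having only finitely many nonzero brackets, still has consequences for birational geometry.

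\end{document}
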